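\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}
\begin{document}
\title{EXACT ASYMPTOTICS FOR THE UPPER TAIL OF THE LONGEST COMMON SUBSEQUENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the length $L_n$ of the Longest Common Subsequence (LCS) of two
independent i.i.d.\ words of length $n$, drawn from the same arbitrary law on a
finite alphabet. Let $\gamma$ be the Chv\'atal--Sankoff constant. We prove that,
for $k/n$ in the whole interval $(\gamma,1)$, the probability that $L_n=k$ is
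asymptotic to $n^{-1}A(k/n)e^{-nJ(k/n)}$, where $A$ and $J$ are positive real
analytic functions and $J''>0$. In particular the upper tail has no phase
transition. The result extends to words of unequal lengths. Given such a value of
$L_n$, all optimal alignments stay within $O(\log n)$ of each other, and on the
scale $\sqrt n$ they converge to a Brownian bridge.
\end{abstract}

\section{Introduction}

In molecular biology and in linguistics, two words are compared by aligning them
and computing a score. A high score is read as a sign of common origin. To justify
this reading one has to know how often two unrelated words do as well. This is the
problem of statistical significance discussed by Waterman \cite{Wat}. We consider
the basic score, the length $L(x,y)$ of a Longest Common Subsequence of the words
$x$ and $y$.\\[3mm]
{\footnotesize Take $x=0110$ and $y=1010$. Then $L(x,y)=3$, and two optimal
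alignments are
$$
\begin{array}{ccccc}0&1&\_&1&0\\ \_&1&0&1&0\end{array}
\qquad\mbox{and}\qquad
\begin{array}{ccccc}\_&0&1&1&0\\ 1&0&1&\_&0\end{array}
$$
They give the common subsequences $110$ and $010$.}\\[3mm]
Let $L_n$ be the score of two independent i.i.d.\ words of length $n$. Then $L_n/n$
converges to a constant $\gamma$. An observed score $k$ with $k/n>\gamma$ has the
$p$-value $\PP(L_n\ge k)$. It is known that this probability has an exponential
rate of decay. To our knowledge nothing finer was known, not even that the rate is
a differentiable function of $k/n$. We determine the probability itself, up to a
factor $1+O(1/n)$, and show that the rate is analytic. The result holds for every
alphabet and every letter law, including fair coin tossing, and for every value of
$k/n$ between $\gamma$ and $1$.

The factor in front of the exponential is of order $1/n$, whereas for a sum of
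independent variables it is of order $1/\sqrt n$. The reason is that an unusually
good alignment behaves like a random walk. It must reach the prescribed score, and
it must also finish both words at the same time.

The main difficulty is that competing alignments use the same letters, so that
even disjoint alignments are dependent. Moreover, a long LCS can be produced by
biasing each word separately while keeping the two independent. If this were the
cheapest way, nothing would hold the alignment in place. We rule it out by an
entropy inequality, Lemma \ref{entropy}. Its proof drops new letters at random
positions, as in the bit-drop scheme of Bonetto and Matzinger \cite{BM}. Here,
however, they are dropped into both words at once, along an optimal alignment.

We now describe earlier work. Chv\'atal and Sankoff \cite{CS} proved that $\gamma$
exists, and Alexander \cite{Alex} bounded the speed of convergence of $\E L_n/n$.
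Waterman \cite{Wat} conjectured that the variance is linear. Bonetto and Matzinger
\cite{BM} proved this when one word has an extra letter; see also Houdr\'e and Liu
\cite{HL}. Lember and Matzinger \cite{LM} proved it for strongly biased binary words.

For the upper tail, Arratia and Waterman \cite{AW} showed that the exponential rate
exists and is positive. Hauser, Mart\'{\i}nez and Matzinger \cite{HMM} used large
deviations to bound $\gamma$. Gong, Houdr\'e and Lember \cite{GHL} obtained a local
bound on the rate in a binary case. Grossmann and Yakir \cite{GY} related the
large deviations of global scores to those of local alignments. Sharp $p$-values
for local alignments were found by Dembo, Karlin and Zeitouni \cite{DKZ} when gaps
are forbidden, and by Siegmund and Yakir \cite{SY} when gaps are few or very costly.
In the LCS problem gaps are free and occur with positive density.

For exactly solvable models of last passage percolation, precise tail asymptotics
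are available, see for instance \cite{BCMS}. In such models optimal paths are known
to be diffusive under upper tail conditioning, and Brownian bridge limits have been
proved \cite{BG,GHZ}. No exact solution is known for the LCS.

Our proof borrows several ideas. The renewal picture is that of Ornstein--Zernike
theory \cite{CC,CI}, and the use of a marked pattern goes back to Kesten \cite{Kes}.
The signed expansion of Section 4 is the cluster method of Goulden and Jackson
\cite{GJ}. We control it by a continuity argument, as is usual for the lace expansion
\cite{Slade}. Coefficients are extracted by the smooth point method \cite{PW}.
Lemma \ref{window} is a variant of the decoding bound in Shannon's coding theorem
\cite{CT}.

\section{Main result}

We make the following assumptions throughout.
\begin{enumerate}
\item The alphabet $\mathcal A$ is finite and has at least two letters.
\item The probability $p$ on $\mathcal A$ gives positive mass to every letter.
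\item The variables $X_1,X_2,\ldots,Y_1,Y_2,\ldots$ are independent with law $p$.
\end{enumerate}
Put $L_{m,n}:=L(X_1\ldots X_m,Y_1\ldots Y_n)$ and $L_n:=L_{n,n}$. By superadditivity,
$$\gamma(v_1,v_2):=\lim_{r\to\infty}r^{-1}\,\E L_{\lfloor rv_1\rfloor,\lfloor rv_2\rfloor}$$
exists, is concave and homogeneous, and satisfies $\E L_{m,n}\le\gamma(m,n)$. We have
$\gamma=\gamma(1,1)$. The scores which are larger than typical, but not maximal,
form the open cone
$$\mathcal C:=\{v\in(0,\infty)^3:\ \gamma(v_1,v_2)<v_3<\min(v_1,v_2)\}.$$

\begin{theorem}\label{main}
There are real analytic functions $J,A:\mathcal C\to(0,\infty)$, homogeneous of
degree $1$ and $-1$ respectively, such that
\begin{align}
\PP(L_{m,n}=k)&=A(m,n,k)\,e^{-J(m,n,k)}\,\bigl(1+O(1/m)\bigr),\label{point}\\
\PP(L_{m,n}\ge k)&=\frac{A(m,n,k)}{1-e^{-\theta}}\,e^{-J(m,n,k)}\,
\bigl(1+O(1/m)\bigr),\label{tail}
\end{align}
where $\theta=\partial_3J(m,n,k)>0$. The errors are uniform when $(1,n/m,k/m)$ stays
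in a compact subset of $\mathcal C$. The Hessian of $J(1,\cdot,\cdot)$ is positive
definite.
\end{theorem}

Writing $J(z)$ and $A(z)$ for $J(1,1,z)$ and $A(1,1,z)$, we get:

\begin{corollary}
The rate $J$ is real analytic with $J''>0$ on $(\gamma,1)$. Uniformly for $k/n$ in
compact subsets of this interval,
$$\PP(L_n=k)=\frac{A(k/n)}{n}\,e^{-nJ(k/n)}\,\bigl(1+O(1/n)\bigr).$$
\end{corollary}

For equiprobable letters, (\ref{point}) also gives the asymptotic number of pairs
of words of lengths $m$ and $n$ at insertion-deletion distance $m+n-2k$.

An {\it alignment} of $(x,y)$ is a set $\pi$ of pairs $(i,j)$ with $x_i=y_j$, strictly
increasing in both coordinates. Its elements are called {\it matches}. It is
{\it optimal} if $|\pi|=L(x,y)$. Let $\Gamma_\pi(i)$ be the second coordinate of the
last match whose first coordinate is at most $i$, and $0$ if there is none.

\begin{theorem}\label{bridge}
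Fix $(1,v_2,v_3)\in\mathcal C$, and condition on
$L_{m,\lfloor v_2m\rfloor}=\lfloor v_3m\rfloor$. There is a constant $C$ such that,
with probability tending to one, $\max_i|\Gamma_\pi(i)-\Gamma_{\pi'}(i)|\le C\log m$
for all optimal alignments $\pi,\pi'$. For any choice of an optimal $\pi$, the process
$$s\mapsto m^{-1/2}\bigl(\Gamma_\pi(\lfloor sm\rfloor)-sv_2m\bigr),\qquad s\in[0,1],$$
converges in law, in the uniform norm, to a positive multiple of a Brownian bridge.
\end{theorem}

We have no closed formula for $J$ or $A$. The estimates are not uniform as
$k/n\downarrow\gamma$, so they do not describe the typical fluctuations of $L_n$.

\section{Proof of main theorem}

Below, $c$ and $C$ denote positive constants which may change from line to line.

We first write alignments as words. A {\it column} is one of the symbols $[a]$, $a^+$,
$a^-$, with $a\in\mathcal A$. The match $[a]$ reads the letter $a$ in both words. The
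column $a^+$ reads it in the first word only, and $a^-$ in the second only. A
{\it script} $e$ is a finite sequence of columns. It spells a pair $(x,y)$ and describes
an alignment of this pair. It is also a lattice path from $(0,0)$ to $(|x|,|y|)$, with
steps $(1,1)$, $(1,0)$ and $(0,1)$. Let $\lambda(e)$ be its number of matches, and put
$$|e|:=|x|+|y|,\qquad \nu(e):=(|x|,|y|,\lambda(e)).$$
A {\it factor} of $e$ is a block of consecutive columns.

Order the three types of columns as match, $+$, $-$. Among the scripts which spell
$(x,y)$ and have $L(x,y)$ matches, the one whose sequence of types is lexicographically
first is called {\it canonical}.\\[3mm]
{\footnotesize The two alignments in the introduction are $0^+[1]0^-[1][0]$ and
$1^-[0][1]1^+[0]$. The first one is canonical.}

\begin{lemma}\label{canon}
(i) Every factor of a canonical script is canonical. (ii) The script $[a]e$ is canonical
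if and only if $e$ is. (iii) If $e$ is canonical, and is empty or ends wit a match,
then $e[a]$ is canonical.
\end{lemma}
\begin{proof}
Replacing a non-canonical factor by the canonical script of the same pair either
increases $\lambda$, or keeps $\lambda$ and gives an earlier script. This proves (i).

Recall that $L(ax,ay)=L(xa,ya)=L(x,y)+1$. The canonical script is produced from left to
right, by always taking the first type compatible with optimality. This gives (ii).
Appending $a$ to both words adds $1$ to the LCS of every pair of suffixes. So it changes
no choice made while both remaining words are nonempty. In (iii), all the choices which
produce $e$ are of this kind.
\end{proof}

Let $p(x)$ be the probability of the word $x$. For $u\in\mathbb C^3$, give a script the
weight $w_u(e):=p(x)p(y)e^{u\cdot\nu(e)}$. This weight is multiplicative under
concatenation. The weight of a set of scripts is the sum of the weights of its elements.
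Our object is
$$W(u):=\sum_{e\ {\rm canonical}}w_u(e)=\sum_{m,n\ge0}Z_u(m,n),\qquad
Z_u(m,n):=\E\, e^{u_1m+u_2n+u_3L_{m,n}}.$$
For real $u$ with $u_3\ge0$, superadditivity of $L$ gives
\begin{equation}\label{super}
Z_u(m+m',n+n')\ge Z_u(m,n)\,Z_u(m',n').
\end{equation}
We shall use the following fact twice.
\begin{quote}
$(*)$ If a set of scripts is closed under taking factors and has finite weight at a real
point, then it has finite weight near this point.
\end{quote}
Indeed, the weight of its elements with $r$ columns is submultiplicative and summable in
$r$. Hence it decays exponentially.

Define the closed convex set
$$\mathcal K:=\{u\in\R^3:\ u_3\ge0,\ Z_u(m,n)\le1\mbox{ for all }m,n\},$$
and put $J(v):=\sup_{u\in\mathcal K}u\cdot v$. If $u\in\mathcal K$, then $u_1,u_2\le0$.
If moreover $u_2<0$, then $Z_u(m,n)\le\min(1,e^{u_3m+u_2n})$, so that
\begin{equation}\label{poly}
\sum_nZ_u(m,n)\le C(m+1).
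\end{equation}
Call a point $t=(-\alpha,-\beta,\theta)\in\mathcal K$ {\it critical} if
$$\alpha>0,\qquad\beta>0,\qquad\sigma:=\theta-\alpha-\beta>0,\qquad W(t)=\infty.$$

\begin{lemma}\label{crit}
For $v\in\mathcal C$ we have $J(v)>0$. The supremum is attained, and every maximizer is
critical.
\end{lemma}
\begin{proof}
Let $(d_1,d_2)$ be a supergradient of $\gamma$ at $(v_1,v_2)$. Then
$\E L_{m,n}\le d_1m+d_2n$ and $d_1v_1+d_2v_2=\gamma(v_1,v_2)$. By the bounded
differences inequality, the point $(-sd_1-s^2/8,\,-sd_2-s^2/8,\,s)$ lies in $\mathcal K$
for $s\geq0$. Taking $s$ small gives $J(v)>0$.

For $t=(-\alpha,-\beta,\theta)\in\mathcal K$ we have
$$t\cdot v=v_3\sigma-(v_1-v_3)\alpha-(v_2-v_3)\beta,$$
and $\sigma$ is bounded above because $Z_t(1,1)\le1$. So
$\{t\in\mathcal K:t\cdot v\ge0\}$ is compact. A maximizer $t$ therefore exists, and it has
$\sigma>0$. If $\beta=0$, then $Z_t(1,n)\to e^{\sigma}>1$ as $n\to\infty$, which is
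impossible. Thus $\beta>0$, and likewise $\alpha>0$.

If $W(t)<\infty$, then $W$ is finite near $t$ by $(*)$. By (\ref{super}), $t$ is then an
interior point of $\mathcal K$, which a maximizer cannot be.
\end{proof}

The main work is to show that $W$ has a simple pole at every critical point. The
following lemma is proved in the next section.

\begin{lemma}\label{pole}
Let $t$ be critical. There are power series $M$ and $E$ in $e^{u_1},e^{u_2},e^{u_3}$,
with real coefficients and absolutely convergent for $\Re u$ near $t$, such that
$W=E/(1-M)$ and:
\begin{enumerate}
\item[(a)] $M(t)=1$, $\partial_1M(t)>0$ and $E(t)>0$;
\item[(b)] $M(u)\ne1$ if $\Re u_1\le t_1$, $\Re u_2=t_2$, $\Re u_3=t_3$ and
$u\notin t+2\pi\ii\Z^3$.
\end{enumerate}
Every term of $M$ contains a positive power of $e^{u_1}$.
\end{lemma}

\paragraph{Proof of Theorem \ref{main}.}
Fix $v=(1,v')\in\mathcal C$ and a maximizer $t=(t_1,t')$. Write $u=(u_1,u')$, and let
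$W_m(u')$ be the coefficient of $z^m$ in $W$, where $z=e^{u_1}$.

By Lemma \ref{pole}, for complex $u'$ near $t'$, the function $1-M$ has exactly one zero in
a disc $|z|\le e^{t_1+c}$. This zero is simple. Write it as $e^{-\psi(u')}$. The function
$\psi$ is holomorphic, real on real points, and $\psi(t')=-t_1$. The residue theorem gives
\begin{equation}\label{near}
W_m(u')=\chi(u')\,e^{m\psi(u')}\bigl(1+O(e^{-cm})\bigr),
\end{equation}
where $\chi$ is the value of $E/\partial_1M$ at the zero. It is positive for real $u'$.

Fix $\delta>0$. By (b) and compactness, there is no zero in a disc $|z|\le e^{t_1+c}$ when
$\Re u'$ is close to $t'$ and $\Im u'$ is at distance at least $\delta$ from $2\pi\Z^2$.
So, for real $u'$ close enough to $t'$,
\begin{equation}\label{far}
|W_m(u'+\ii\phi)|\le Ce^{m\psi(u')-cm}\qquad\mbox{if }
{\rm dist}(\phi,2\pi\Z^2)\ge\delta.
\end{equation}

Next we show that $\psi''(t')$ is positive definite. Consider the probability proportional
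to $w_t$ on the canonical scripts with $|x|=m$. By (\ref{near}), the vector $(|y|,\lambda)$
has covariance $m\psi''(t')+O(1)$. So $\psi''(t')$ is positive semidefinite. If it vanished
in a direction $\xi\neq0$, the variance of $\xi\cdot(|y|,\lambda)$ would be bounded. The
characteristic function at a fixed small multiple of $\xi$ would then stay away from zero,
contrary to (\ref{far}).

Near $t$, the set $\mathcal K$ coincides with $\{u_1+\psi(u')\le0\}$. Indeed, if
$u\in\mathcal K$ then $e^{mu_1}W_m(u')\le C(m+1)$ by (\ref{poly}). If $u\notin\mathcal K$,
this quantity grows exponentially along a subsequence, by (\ref{super}). Since $t$ is a
maximizer, it follows that $\nabla\psi(t')=v'$.

By the inverse function theorem, for $\tilde v$ near $v'$ the equation
$\nabla\psi(u')=\tilde v$ has a solution $u'$ near $t'$, analytic in $\tilde v$. The point
$(-\psi(u'),u')$ is a local maximizer for $(1,\tilde v)$, hence a global one by convexity.
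Thus
$$J(1,\tilde v)=u'\cdot\tilde v-\psi(u').$$
This function is analytic, with gradient $u'$ and Hessian $\psi''(u')^{-1}$.

Finally take $\tilde v=(n/m,k/m)$. Fourier inversion gives
$$\PP(L_{m,n}=k)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}W_m(u'+\ii\phi)\,
e^{-(u'+\ii\phi)\cdot(n,k)}\,d\phi .$$
Apply Laplace's method to (\ref{near}) for small $\phi$, and use (\ref{far}) elsewhere. We
obtain (\ref{point}) with
$$A(m,n,k)=\frac{\chi(u')}{2\pi m\sqrt{\det\psi''(u')}}.$$
For (\ref{tail}), the same computation applies to $W_m(u')/(1-e^{-u_3})$, which is the
generating function of the tails. These local definitions of $A$ agree on overlaps, since
(\ref{point}) determines $A$ at rational points. A finite covering gives the uniformity on
compact sets. \rule{0.5em}{0.5em}

\section{Pole of $W(\cdot)$}

In this section we prove Lemma \ref{pole}. From now on a critical point $t$ is fixed, and
$w:=w_t$. The {\it score} of an alignment $\pi$ of $(x,y)$ is
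$$S(\pi):=\theta|\pi|-\alpha|x|-\beta|y|.$$
Each match earns $\sigma$, and each unmatched letter costs $\alpha$ or $\beta$. Let $S(x,y)$
be the best score. The canonical script of $(x,y)$ has weight $p(x)p(y)e^{S(x,y)}$. For all
$m,n$,
\begin{equation}\label{Zone}
\E\,e^{S(X_1\ldots X_m,\,Y_1\ldots Y_n)}=Z_t(m,n)\le1 .
\end{equation}

If canonical scripts could be concatenated freely, $W$ would be a renewal series. They
cannot, because a later part of one word may repeat an earlier part of the other.\\[3mm]
{\footnotesize The scripts $0^+1^+[0]$ and $0^-1^-0^-$ are made of matches and gaps only
in the obvious way, and each spells a pair with a short LCS. Their concatenation spells
$(010,0010)$. It has one match, although the LCS of this pair has length $3$.}\\[3mm]
The idea is to cut at the occurrences of one long run of matches. A competing alignment
can rarely afford to avoid such a run, so the failures of concatenation are a small
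perturbation.

Call two matches {\it close} if they differ by at most $\ell$ in each coordinate. The
constant $\ell$ comes from the next lemma, which says that two good alignments are unlikely
to stay apart.

\begin{lemma}\label{two}
There are $\ell\ge2$ and $c,C>0$ such that, for all $m,n,h\ge0$,
$$\E\max_{\pi,\pi'}e^{(S(\pi)+S(\pi'))/2}\le Ce^{Ch-c(m+n)}.$$
The maximum is over the pairs of alignments of $(X_1\ldots X_m,Y_1\ldots Y_n)$ for which at
most $h$ matches of $\pi$ are close to a match of $\pi'$.
\end{lemma}

We need some definitions. Let $g$ be a word of length $F$.
\begin{enumerate}
\item The word $g$ is {\it unbordered} if no proper nonempty prefix is also a suffix. Two
occurrences of such a word cannot overlap.
\item The {\it funnel} is the script $G:=[g_1]\ldots[g_F]$.
\item A {\it core} is a script $\eta_1G\eta_2$, with this occurrence of $G$ marked, which has
the following properties. The scripts $\eta_1$ and $\eta_2$ are canonical, possibly empty.
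The pair spelled by the core has an alignment $\pi'$ with at least
$\lambda(\eta_1G\eta_2)-6\ell$ matches. No match of $\pi'$ is a match of the marked funnel,
and none is close to a match of $\eta_1$ or $\eta_2$.
\item An {\it obstruction} is a non-canonical script whose proper factors are all canonical.
A script is canonical if and only if no factor of it is an obstruction.
\end{enumerate}

\begin{lemma}\label{cores}
There are $\kappa,c>0$ such that, for every large $F$, some unbordered word $g$ of length $F$
satisfies
$$\sum_{{\rm cores}\ \eta_1G\eta_2}w(\eta_1)\,w(\eta_2)\,
e^{\kappa(|\eta_1|+|\eta_2|+F)}\le e^{-cF}.$$
\end{lemma}

Lemmas \ref{two} and \ref{cores} are proved in Section 6. We fix such a word for each $F$.
Keeping only a subsequence of values of $F$, we may assume that all these words begin with
the same letter $a_0$.

\begin{lemma}\label{cut}
Let $e=e_0\eta e_1$ be a script with $e_0,e_1$ canonical. Let $\pi'$ be an alignment of the
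same pair with $|\pi'|\ge\lambda(e)$. Suppose that $e_0$ is empty or ends with a match close
to a match of $\pi'$, and that $e_1$ is empty or begins with such a match. Then at least
$\lambda(\eta)-6\ell$ matches of $\pi'$ lie in the rectangle spanned by $\eta$.
\end{lemma}
\begin{proof}
Consider the vertex between $e_0$ and $\eta$. Say that a match straddles it if exactly one of
its two letters comes before this vertex. If $e_0$ is empty, no match does. Otherwise $\pi'$
has a match close to the vertex. Since $\pi'$ is increasing, at most $3\ell$ of its matches
straddle the vertex. The same holds for the vertex between $\eta$ and $e_1$.

Every other match of $\pi'$ lies in one of the three rectangles spanned by $e_0,\eta,e_1$. The
first contains at most $\lambda(e_0)$ of them, and the last at most $\lambda(e_1)$.
\end{proof}

\begin{lemma}\label{obst}
Suppose that an obstruction, occurring as a factor of a script, contains the last column of
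an occurrence of $G$ and the next column. Then this occurrence is the marked funnel of a core
which is a factor of the obstruction.
\end{lemma}
\begin{proof}
By Lemma \ref{canon}(ii), an obstruction does not begin with a match. So it has the form
$f_1Gf_2$, with $f_1,f_2$ nonempty and canonical. Let $\pi'$ be the alignment given by the
canonical script of the same pair. The two lattice paths have no common interior vertex.
Otherwise both would be the concatenation of the same two canonical scripts. So $\pi'$ uses no
match of $G$.

Write $f_1=e_0\eta_1$, where $e_0$ ends with the last match of $f_1$ which is close to a match
of $\pi'$. Take $e_0$ empty if there is none. Write $f_2=\eta_2e_1$ in the symmetric way. By
Lemma \ref{cut}, $\eta_1G\eta_2$ is a core.
\end{proof}

\paragraph{The expansion.}
A {\it piece} is a canonical script which ends with $G$ and contains no other occurrence of
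$G$. A {\it remainder} is a canonical script, possibly empty, with no occurrence of $G$. Every
canonical script is, in a unique way, a sequence of pieces followed by a remainder. Let $B(u)$
be the weight of all pieces and $N(u)$ that of all remainders. Let $Q(u)$ be the weight of the
canonical scripts which are empty or end with $G$.

Put $t_s:=t-(s,s,0)$ for $s\ge0$. By (\ref{Zone}), $W(t_s)<\infty$ for $s>0$. At every point
$t_s$, with $\rho:=w_{t_s}(G)$, we have
\begin{equation}\label{NB}
\rho N\le C_1B,\qquad B^*\le B+C_2,
\end{equation}
where $B^*$ is the weight of the set of all suffixes of pieces. The constants $C_1,C_2$ do not
depend on $F$ or $s$.

To see the first inequality, write a remainder as $bf$, where $f$ has no match and $b$ is empty
or ends with a match. The possible $f$ have weight at most
$C_1:=(1-e^{-\alpha})^{-1}(1-e^{-\beta})^{-1}$, and $bG$ is a piece by Lemma \ref{canon}(iii).
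For the second, a suffix of a piece is either a piece or a proper suffix of $G$. As
$Z_t(1,1)\le1$, every match has weight at most some $\rho_0<1$. So we can take
$C_2:=(1-\rho_0)^{-1}$.

Consider a sequence $\mathbf b=(b_1,\ldots,b_{j+1})$ with $j\ge0$. Here $b_1,\ldots,b_j$ are
pieces and $b_{j+1}$ is a piece or a remainder. Its concatenation need not be canonical. The
$j$ places between consecutive terms are its {\it junctions}. Put
$$\mu(\mathbf b):=\sum(-1)^{\#{\rm cuts}},$$
where the sum is over the sets of junctions which cut the concatenation into canonical scripts.
Let $M(u)$ be the sum of $\mu(\mathbf b)w_u(\mathbf b)$ over the sequences ending with a piece.
Let $E(u)$ be the same sum over the sequences ending with a remainder. Expanding
$Q^{-1}=\sum_i(1-Q)^i$ shows that
\begin{equation}\label{ident}
Q=\frac1{1-M},\qquad W=QE .
\end{equation}
These are identities of formal series. They hold even when pieces and remainders are treated as
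non-commuting variables. The terms with $j=0$ contribute $B$ to $M$ and $N$ to $E$.

\begin{lemma}\label{major}
Let $F$ be large, and let $s\ge0$ satisfy $B(t_s)\le3$. Then
$$\sum_{j\ge1}(j+1)\,|\mu(\mathbf b)|\,w_{t_s}(\mathbf b)\le\epsilon_F:=Ce^{-cF},$$
where the sum is over the sequences ending with a piece. Moreover, $M$ and $E$ converge
absolutely near $t_s$.
\end{lemma}
\begin{proof}
Suppose that some junction is crossed by no obstruction of the concatenation. Adding or
removing this junction from the set of cuts then shows that $\mu(\mathbf b)=0$. So we may assume
that every junction is crossed by an obstruction. By Lemma \ref{obst}, the funnel which ends at
each junction is the marked funnel of a core. Also $(j+1)|\mu(\mathbf b)|\le4^j$.

View these cores as intervals of columns. Say that a core covers a junction if it contains the
column just before it. Take a minimal subfamily with the same union, and number it from left to
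right. Its odd members are disjoint, and so are its even members. One of these two families
covers $j_1\ge j/2$ junctions; select this family. With $j_0:=j-j_1$ and $C_3:=4(3+C_2)$, we have
$$4^j\le(16C_3)^{j_1}\,C_3^{-j_0}.$$
A core covers at most $2(|\eta_1|+|\eta_2|+F)/F$ junctions. For large $F$, its share of the
factor $(16C_3)^{j_1}$ is therefore at most $e^{\kappa(|\eta_1|+|\eta_2|+F)/2}$.

Cut the concatenation at both ends of each selected core, and at the $j_0$ uncovered junctions.
It becomes a sequence of items, followed by a suffix of $b_{j+1}$. An item is either a remainder
followed by a selected core, or a suffix of a piece ending at an uncovered junction. At least one
item is of the first kind. Put
$$\Theta:=\rho\sum_{\rm cores}w_{t_s}(\eta_1)w_{t_s}(\eta_2)\,
e^{\kappa(|\eta_1|+|\eta_2|+F)/2}.$$
The sum in the statement is then at most
\begin{equation}\label{bracket}
\left(\frac1{1-B^*/C_3-N\Theta}-\frac1{1-B^*/C_3}\right)B^* .
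\end{equation}
For sequences ending with a remainder, the last factor is $N$ instead of $B^*$. By (\ref{NB})
and Lemma \ref{cores}, $B^*/C_3\le1/4$ and $N\Theta\le3C_1e^{-cF}$. This gives the bound.

By (\ref{NB}), $N(t_s)$ is finite. So $N$ converges near $t_s$ by $(*)$. The same holds for $B$
and $B^*$, because every piece is a remainder followed by $G$. It also holds for $\Theta$, by the
spare exponential factor in Lemma \ref{cores}. Hence (\ref{bracket}) stays finite near $t_s$.
\end{proof}

\paragraph{Proof of Lemma \ref{pole}(a).}
Take $F$ so large that $\epsilon_F\le1/4$. The function $s\mapsto B(t_s)$ is continuous on
$(0,\infty)$ and tends to $0$ at infinity. Whenever $B(t_s)\le3$, Lemma \ref{major} and
(\ref{ident}) give
$$B(t_s)-\epsilon_F\le M(t_s)=1-1/Q(t_s)<1 .$$
By continuity, $B(t_s)\le1+\epsilon_F$ for all $s>0$. By monotone convergence this holds at $s=0$
too. So $M$ and $E$ converge absolutely near $t$.

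Since $W(t_s)\to\infty$ as $s\downarrow0$, we get $M(t)=1$. Hence
\begin{equation}\label{Bone}
|B(t)-1|\le\epsilon_F .
\end{equation}
Also $E(t_s)=W(t_s)/Q(t_s)\ge1$, so $E(t)\ge1$.

Now give each piece an extra factor $r\in(0,1)$, and write $M(u;r)$ and $Q(u;r)$ for the
resulting series. By Lemma \ref{major} and (\ref{Bone}),
$$1-M(t;r)=M(t;1)-M(t;r)\ge(1-r)(B(t)-\epsilon_F)\ge(1-r)/2 .$$
Letting $s\downarrow0$ in $Q(t_s;r)=1/(1-M(t_s;r))$, we get $Q(t;r)\le2/(1-r)$. Each piece reads
at least one letter of the first word. So
$$Q(t_1-s,t_2,t_3)\le Q(t;e^{-s})\le2/(1-e^{-s}).$$
It follows that $\partial_1M(t)\ge1/2$. \rule{0.5em}{0.5em}

\paragraph{Proof of Lemma \ref{pole}(b).}
If $\Re u_1<t_1$, then $Q(u)$ converges absolutely by (\ref{poly}), and so $M(u)\ne1$. It remains
to assume that $M(t+\ii\phi)=1$ with $\phi\in\R^3$, and to show that $\phi\in2\pi\Z^3$.

First, this assumption does not depend on $F$. Let $W^{0}$ be the weight of the canonical scripts
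ending with $[a_0]$. By Lemma \ref{canon}, $eG$ is canonical if and only if $e[a_0]$ is. Thus
$$Q(u)=1+\frac{w_u(G)}{w_u([a_0])}\,W^0(u).$$
So the assumption says exactly that $|W^0(t_s+\ii\phi)|\to\infty$ as $s\downarrow0$. We may
therefore let $F\to\infty$. By Lemma \ref{major} and (\ref{Bone}),
\begin{equation}\label{phase}
\sum_{{\rm pieces}\ b}w(b)\,\bigl(1-\cos(\phi\cdot\nu(b))\bigr)\le2\epsilon_F\to0 .
\end{equation}

Fix one of our funnels $G_1$, of large length $F_1$, and a letter $a\ne a_0$. Let $d$ be one of
the four scripts $\emptyset$, $[a]$, $a^+$, $a^-$. In each case $dG_1$ is canonical. We bound the
weight of the pieces $b$ for which $dG_1b$ is not a piece. Here pieces refer to the funnel $G$,
with $F$ much larger than $F_1$.

If $dG_1b$ is not canonical, an obstruction crosses the end of $G_1$. By Lemma \ref{obst}, there is
then a core $\eta_1G_1\eta_2$ with $\eta_1\in\{\emptyset,d\}$ and $\eta_2$ a prefix of $b$. By
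Lemma \ref{cores} and (\ref{NB}), such $b$ have weight at most $Ce^{-cF_1}$.

If $dG_1b$ is canonical but has a second occurrence of $G$, then $b$ begins with a suffix of $G$ of
length at least $F-F_1-1$. Such $b$ have weight at most $C\rho_0^{F-F_1}$.

So, with $F_1$ large and fixed, and for all large $F$, the pieces $b$ for which $dG_1b$ is also a
piece have weight at least $1/2$. Apply (\ref{phase}) to both $b$ and $dG_1b$, and use
$w(dG_1b)=w(dG_1)w(b)$. We get $\phi\cdot\nu(dG_1)\in2\pi\Z$. Comparing the four choices of $d$, the
products of $\phi$ with $(1,1,1)$, $(1,0,0)$ and $(0,1,0)$ all lie in $2\pi\Z$. Hence
$\phi\in2\pi\Z^3$. \rule{0.5em}{0.5em}

\section{Fluctuations of the optimal alignments}

We now prove Theorem \ref{bridge}. Let $v'=(v_2,v_3)$, and let $t$ be the maximizer for $(1,v')$.
The conditional law of the canonical script is proportional to $w$ on the set
$\{\nu=(m,\lfloor v_2m\rfloor,\lfloor v_3m\rfloor)\}$. By Theorem \ref{main}, this set has weight of
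order $1/m$. Let $T_i$ be the value of $(|y|,\lambda)$ just after the column which reads $X_i$, with
$T_0=0$.

\paragraph{All optimal alignments are close.}
Suppose that the canonical script has a factor with at least $r$ letters, no match of which is close
to a match of some optimal alignment $\pi'$. Extend this factor up to the nearest matches which are
close to $\pi'$, and write the script as $e_0\eta e_1$.

By Lemma \ref{cut}, and Lemma \ref{two} with $h=0$, the possible $\eta$ have weight at most
$Ce^{-cr}$. By (\ref{Zone}), the possible $(e_0,e_1)$ have weight at most $Cm^4$. So for $r$ a large
multiple of $\log m$, the event has probability $o(1)$.

Outside this event, since alignments are increasing, $\Gamma_{\pi'}(i)$ is within $O(\log m)$ of the
first coordinate of $T_i$. This holds for all $i$ and all optimal $\pi'$. It remains to prove that
$m^{-1/2}(T_{\lfloor sm\rfloor}-smv')$ converges to a Brownian bridge with covariance matrix
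$\psi''(t')$.

\paragraph{Tightness.}
Let $0<i'-i\le m/2$. Cut the script into three canonical factors at $T_i$ and $T_{i'}$. One of the
two outer factors reads at least $m/4$ letters of $X$, and its value of $\nu$ is determined by the
other two factors. It contributes weight at most $C/m$, by (\ref{near}), (\ref{far}) and Fourier
inversion. The other outer factor contributes weight at most $C$.

For the middle factor, (\ref{near}) shows that the mean is $(i'-i)v'+O(1)$, and that the higher
cumulants are $O(i'-i)$. Dividing by the total weight, we get
$$\E\,|T_{i'}-T_i-(i'-i)v'|^4\le C(i'-i)^2$$
under the conditional law. Kolmogorov's criterion applies.

\paragraph{Finite dimensional laws.}
Fix $0=s_0<\dots<s_d=1$ and put $i_a=\lfloor s_am\rfloor$. Let $\Delta_a:=T_{i_a}-T_{i_{a-1}}$, except
that $\Delta_d$ runs to the end of the script. Consider
$$\Phi(\phi^1,\ldots,\phi^d):=\sum_{e\ {\rm canonical},\ |x|=m}
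w(e)\,e^{\ii\sum_a\phi^a\cdot\Delta_a}.$$
Expand this sum by the non-commutative form of $W=\sum_jM^jE$. In each term, mark the factors which
read $X_{i_1},\ldots,X_{i_{d-1}}$. Summing over the unmarked factors gives coefficients of $Q$, and for
the last stretch a coefficient of $W$. The coefficients of $Q$ satisfy (\ref{near}), with $1$ in place
of $E$.

The absolute weight of a marked factor decays exponentially in its length. So marked factors reading
more than $\epsilon m$ letters of $X$ contribute $O(e^{-cm})$, where $\epsilon>0$ is small and fixed.
Summing over the others, we find for small $\phi^1,\ldots,\phi^d$ that
$$\Phi=\tilde\chi(\phi^1,\ldots,\phi^d)\,
\exp\Bigl(mt_1+\sum_a(i_a-i_{a-1})\,\psi(t'+\ii\phi^a)\Bigr)+O(e^{-cm}).$$
Here $\tilde\chi$ is continuous and $\tilde\chi(0)=\chi(t')$. If $\phi^d$ stays away from $2\pi\Z^2$,
then $\Phi=O(e^{-cm})$, by (\ref{far}) for the last stretch.

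Now put $\phi^a=\phi+\xi^a/\sqrt m$, and integrate over $\phi$ to impose the conditioning. Let
$\|\xi\|^2:=\xi\cdot\psi''(t')\xi$ and $\bar\xi:=\sum_a(s_a-s_{a-1})\xi^a$. By Laplace's method, the
characteristic function of the centred and rescaled increments tends to
$$\exp\Bigl(-\frac12\sum_a(s_a-s_{a-1})\|\xi^a\|^2+\frac12\|\bar\xi\|^2\Bigr).$$
This is the characteristic function of the increments of the bridge. \rule{0.5em}{0.5em}

\section{Bounds for the weights}

It remains to prove Lemmas \ref{cores} and \ref{two}. We deduce the first from the second, and the
second from an entropy inequality.

\medskip
\begin{proof}[Proof of Lemma \ref{cores}]
Put $r:=|\eta_1|+|\eta_2|$. We treat long and short cores separately.

{\it Long cores.} Let $\pi$ be the alignment described by a core, let $\pi'$ be the alignment in the
definition, and let $(x,y)$ be the pair spelled. Then $S(\pi')\ge S(\pi)-6\ell\theta$, and at most $F$
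matches of $\pi$ are close to $\pi'$. Since $w(G)\ge e^{-CF}$,
$$w(\eta_1)w(\eta_2)\le Ce^{CF}\,p(x)p(y)\,e^{(S(\pi)+S(\pi'))/2}.$$
The pair $(x,y)$ and the lengths of the four words spelled by $\eta_1,\eta_2$ determine the core. By
Lemma \ref{two}, the cores with a given $r$ contribute at most $C(r+1)^3e^{CF-cr}$, whatever $g$ is.
So there is $C_4$ such that, for all small $\kappa$, the cores with $r>C_4F$ contribute at most
$e^{-F}$ to the sum in the lemma.

{\it Short cores.} Choose $g$ at random, with independent letters of law $p$. Call $g$ {\it rigid} if
every alignment of $(g,g)$ with no match of the form $(i,i)$ has at most $(1-\delta)F$ matches.

Consider $k$ constraints $g_i=g_j$ coming from such an alignment. They form a graph without cycles,
because an increasing partial map without fixed points has none. So they all hold with probability at
most $(\max p)^k$. There are $\binom Fk^2$ choices of constraints. Hence, for a small fixed $\delta>0$,
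$g$ is rigid with probability at least $1-e^{-cF}$.

Let $g$ be rigid, and let $\eta_1G\eta_2$ be a core spelling $(x_1gx_2,\,y_1gy_2)$. Represent $\pi'$ by
a lattice path, and consider the closed square spanned by $G$. There are two cases.
\begin{itemize}
\item The path meets the square. Cut it at its first and last vertices in the square. The first part
aligns $(x_1g',y_1)$ or $(x_1,y_1g')$, for a prefix $g'$ of $g$. The last part aligns $(g''x_2,y_2)$ or
$(x_2,g''y_2)$, for a suffix $g''$ of $g$. By rigidity, the middle part has score at most
$\sigma(1-\delta)F$.
\item The path misses the square. Up to exchanging the two words, it can then be cut into alignments of
$(x_1g,y')$ and $(x_2,y''gy_2)$, where $y_1=y'y''$.
\end{itemize}
In both cases we obtain two pairs of words. Let $f_1,f_2$ be their best scores, and let
$S_i:=S(x_i,y_i)$. Since $S(\pi')\ge S_1+S_2+\sigma F-6\ell\theta$, we have
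\begin{equation}\label{gain}
f_1+f_2\ge S_1+S_2+\sigma\delta F-6\ell\theta .
\end{equation}

Fix the lengths of $x_1,y_1,x_2,y_2$ and the way of cutting. For $r\le C_4F$ there are only polynomially
many choices. Let $\E'$ be the expectation over these four words, with independent letters of law $p$,
and let $\E_g$ be the expectation over $g$. Each of the two pairs contains each letter of $g$ at most
once. The two pairs use disjoint sets of letters from the other four words. So, by (\ref{Zone}),
$$\E'\bigl[\E_ge^{f_1}\cdot\E_ge^{f_2}\bigr]\le1,\qquad \E'e^{S_1+S_2}\le1 .$$
Using the Cauchy--Schwarz inequality first for $\E_g$ and then for $\E'$, we get
$$\E'\E_g\bigl[e^{S_1+S_2}\,;\,(\ref{gain})\mbox{ holds}\bigr]
\le Ce^{-\sigma\delta F/2}\,\E'\E_g\,e^{(S_1+S_2+f_1+f_2)/2}
\le Ce^{-\sigma\delta F/2}.$$
By Markov's inequality, with probability at least $1-e^{-cF}$ the word $g$ is rigid and the sum of
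$w(\eta_1)w(\eta_2)$ over the short cores is at most $e^{-cF}$. For small $\kappa$, the factor
$e^{\kappa(C_4+1)F}$ only changes $c$.

Finally, with probability tending to one, $g$ is not a power of a shorter word. In that case its
lexicographically least rotation is unbordered \cite{Lot}. All rotations are equally likely, so $g$ is
unbordered with probability at least $1/(2F)$. For large $F$, some word therefore has all the required
properties.
\end{proof}

We write $H$ for entropy and $I$ for mutual information; see \cite{CT} for their elementary properties.
Random words will have fixed lengths but arbitrary laws. For a random word $U$ and a random variable $Z$,
put
$$D(U\mid Z):=-H(U\mid Z)-\E\log p(U).$$
This is the conditional relative entropy of $U$ with respect to independent letters of law $p$. It is
nonnegative, increases with the conditioning, and satisfies the chain rule. Without conditioning we write
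$D(U)$. We also use Gibbs' variational principle: $\log\E e^f$ is the maximum, over all laws $\mathbb Q$,
of $\E_{\mathbb Q}f$ minus the relative entropy of $\mathbb Q$.

\begin{lemma}\label{entropy}
There is $c_1>0$ such that, for every pair $(U,V)$ of random words,
$$\E S(U,V)\le D(U\mid V)+D(V\mid U)-c_1(|U|+|V|).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{two}]
Let $r=m+n$, and divide the plane of index pairs into $\ell\times\ell$ cells. For each cell containing
matches of $\pi$, take the smallest rectangle containing these matches, and call it a {\it box} of $\pi$.
The boxes of $\pi$ are increasing in both coordinates and use disjoint letters. For a box $R$, let
$X_R,Y_R$ be its two words, $|R|$ their total length, and $S(R):=S(X_R,Y_R)$. Then
\begin{equation}\label{boxes}
S(\pi)\le\sum_RS(R)-\min(\alpha,\beta)\Bigl(r-\sum_R|R|\Bigr).
\end{equation}
A list of boxes is specified by a monotone path of cells and at most one rectangle in each cell. So there
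are at most $\exp(C(r/\ell+1)\log\ell)$ lists, with $C$ independent of $\ell$.

Fix the lists of $\pi$ and $\pi'$. At most $h$ cells contain a box of each. Discard the boxes of $\pi$ in
these cells; each has $S(R)\le\sigma\ell$ and $|R|\le2\ell$. Let $\mathcal R$ be the remaining boxes of
$\pi$, and $\mathcal R'$ the boxes of $\pi'$. We claim that, for every law of $(X,Y)$,
\begin{equation}\label{chain}
\sum_{R\in\mathcal R}D(X_R\mid Y_R)+\sum_{R'\in\mathcal R'}D(Y_{R'}\mid X_{R'})\le D(X,Y),
\end{equation}
where $D(X,Y)$ is the relative entropy of this law with respect to the original one.

For $R\in\mathcal R$ and $R'\in\mathcal R'$, draw an arrow $R\to R'$ if they share a letter of $X$, and an
arrow $R'\to R$ if they share a letter of $Y$. An arrow of the first kind joins distinct cells on a vertical
line, so it points up or down. An arrow of the second kind points left or right.

An arrow pointing up cannot be followed by one pointing left. This would give two boxes of $\mathcal R$,
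one strictly above and to the left of the other. In the same way, down cannot be followed by right, right by
down, or left by up. So along a directed path all arrows point up or right, or all point down or left. In
particular there is no directed cycle.

First reveal the letters which belong to none of the words $X_R$ and $Y_{R'}$. Then reveal these words in an
order compatible with the arrows. When $X_R$ is revealed, $Y_R$ is already known. When $Y_{R'}$ is revealed,
$X_{R'}$ is already known. The chain rule now gives (\ref{chain}).

The same inequality holds with $\mathcal R$ and $\mathcal R'$ exchanged. Add the two, and apply Lemma
\ref{entropy} to each box. With sums over $\mathcal R\cup\mathcal R'$, we get
$\E\sum S(R)\le2D(X,Y)-c_1\sum|R|$ for every law. By the variational principle, under the original law,
$$\E\exp\Bigl(\frac12\sum S(R)\Bigr)\le\exp\Bigl(-\frac{c_1}2\sum|R|\Bigr).$$
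Together with (\ref{boxes}), this shows that each pair of lists contributes at most
$\exp(C\ell h-\min(\alpha,\beta,c_1)\,r)$. Choose $\ell$ large and sum over the lists.
\end{proof}

For the proof of Lemma \ref{entropy} we need to know that a correlated pair of words can be found again after
it has been hidden in two nearly independent words. Fix a pair $(U_0,V_0)$ of nonempty random words, and put
$I_0:=I(U_0;V_0)$. Let $(U,V)$ be the concatenation of $r$ independent copies of it, and let
$q:=\lfloor e^{rI_0/2}\rfloor$.

\begin{lemma}\label{window}
Let $\xi,\zeta$ be random words of lengths at most $q$, and let $\tau=(\tau_1,\tau_2)$ be random positions in
them. Assume that $(\xi,\zeta,\tau)$ is independent of $(U,V)$. Form $\xi'$ by inserting $U$ after $\tau_1$
letters of $\xi$, and $\zeta'$ by inserting $V$ after $\tau_2$ letters of $\zeta$. Then
$$H(\tau\mid\xi',\zeta')\le I(\xi;\zeta)+C\sqrt r,$$
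where $C$ depends only on the law of $(U_0,V_0)$.
\end{lemma}
\begin{proof}
Let $\xi_i$ run over the blocks of $|U|$ consecutive letters of $\xi$, and $\zeta_j$ over the blocks of $|V|$
consecutive letters of $\zeta$. Define two measures of mass at most $2$,
$$\mu_1:={\rm law}(U)+q^{-1}\sum_i{\rm law}(\xi_i),\qquad
\mu_2:={\rm law}(V)+q^{-1}\sum_j{\rm law}(\zeta_j).$$
Put $\Lambda(x,y):=\PP(U=x,V=y)/(\mu_1(x)\mu_2(y))$, with $0/0=0$.

Reveal $\tau_1$ modulo $|U|$ and $\tau_2$ modulo $|V|$. This costs entropy at most $\log(|U||V|)\le C\sqrt r$.
At every wrong position with the right residue, $\xi'$ shows a different one of the blocks $\xi_i$. The same
holds for $\zeta'$. Guess $\tau$ with probability proportional to the value of $\Lambda$ on the two blocks seen
there. The remaining entropy is at most the expectation of minus the logarithm of the probability of a correct
guess. So it is at most $\E\log(1+\Sigma/\Lambda(U,V))$, where
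$$\Sigma:=\sum_{i,j}\Lambda(\xi_i,\zeta_j)+\sum_i\Lambda(\xi_i,V)+\sum_j\Lambda(U,\zeta_j).$$
We bound this by
$$\E\log\bigl(1+e^{-rI_0}\Sigma\bigr)+\E\log^+\bigl(e^{rI_0}/\Lambda(U,V)\bigr).$$

If $\xi$ and $\zeta$ were independent, we would have $\E\Sigma\le q^2+2q\le3e^{rI_0}$. By the variational
principle, the first term is therefore at most $I(\xi;\zeta)+\log4$.

For the second term, let $\Lambda_0$ be the density of the law of $(U,V)$ with respect to the product of its
marginals. Then $\log\Lambda_0(U,V)$ is a sum of $r$ i.i.d.\ variables of mean $I_0$. Hence
$\E|rI_0-\log\Lambda_0(U,V)|\le C\sqrt r$. Replacing the marginals by $\mu_1,\mu_2$ adds at most $4$, since
$\log^+z\le z$ and each $\mu_i$ has mass at most $2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{entropy}]
For a pair of random words, define the {\it gain}
$$\mathcal G:=\E S(U,V)-D(U)-D(V),$$
and write $I=I(U;V)$. The lemma says that $\mathcal G-2I\le-c_1(|U|+|V|)$.

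By the variational principle and (\ref{Zone}), every pair has $\mathcal G\le I$. If $U=V$ is a single letter of
law $p$, then $\mathcal G=\sigma>0$. So
$$\vartheta:=\sup\{\mathcal G/I:\ \mathcal G>0\}\in(0,1].$$
Write $w(x,y):=p(x)p(y)e^{S(x,y)}$. By the definition of $\vartheta$, every pair satisfies
\begin{equation}\label{Psi}
\Psi:=\mathcal G-\vartheta I=\E\log w(U,V)+(1-\vartheta)\bigl(H(U)+H(V)\bigr)+\vartheta H(U,V)\le0 .
\end{equation}
Fix a pair $(U_0,V_0)$ whose gain satisfies $\mathcal G_0>\vartheta I_0/2$. Then $I_0>0$. Take $(U,V)$, $r$ and
$q$ as in Lemma \ref{window}. Superadditivity of $S$ gives $\Psi(U,V)\ge r(\mathcal G_0-\vartheta I_0)$.

Assume that the lemma is false. We shall insert copies of $(U,V)$ into an almost independent pair, and obtain a
pair with $\Psi>0$. The freedom to choose the positions will repay half of the mutual information of each copy.
Below, $c$ and $C$ do not depend on $r$ or $\epsilon$.

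{\it The background.} For every $\epsilon>0$ there is a random pair $(x,y)$, of total length $n$, with
$\mathcal G-2I\ge-\epsilon n/2$. By concatenating independent copies we can take $n$ as large as we like. Now
$$\mathcal G-2I=\E\log w(x,y)-H(x)-H(y)+2H(x,y).$$
So conditioning on $L(x,y)$ lowers this quantity by at most $2\log(n+1)$ on average. We may therefore assume that
$L(x,y)$ is a constant and that $\mathcal G-2I\ge-\epsilon n$. Since $\mathcal G\le I$, it follows that
$$I(x;y)\le\epsilon n,\qquad\Psi(x,y)\ge-\epsilon n,\qquad \E S(x,y)\ge-\epsilon n .$$
For small $\epsilon$, the last inequality gives $L(x,y)\ge cn$.

{\it The insertion.} Divide the matches of the canonical alignment of $(x,y)$ into consecutive groups of $q$. Keep
the first $K:=\lfloor L(x,y)/(2q)\rfloor$ odd-numbered groups. For large $n$ we have $K\ge cn/q$.

Choose one match uniformly in each kept group, independently. Let $\tau=(\tau^1,\ldots,\tau^K)$ be the list of
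chosen matches. Just after each of them insert a fresh independent copy of $(U,V)$, with $U$ going into $x$ and $V$
into $y$. Call the result $(x',y')$. Since we cut along an optimal alignment,
\begin{equation}\label{e1}
\E\log w(x',y')\ge\E\log w(x,y)+K\,\E\log w(U,V).
\end{equation}

{\it The marginal entropies.} Let $\tau_x$ be the list of first coordinates of $\tau$. Given $(x,y)$, it has entropy
$K\log q$. Without conditioning, its entropy is at most $\log\binom nK\le K(\log q+C)$. So $I(x;\tau_x)\le CK$, and
\begin{equation}\label{e2}
H(x')\ge H(x'\mid\tau_x)=H(x\mid\tau_x)+KH(U)\ge H(x)+KH(U)-CK .
\end{equation}
The same holds for $y'$.

{\it The joint entropy.} The triple $(x',y',\tau)$ carries the same information as $(x,y,\tau)$ together with the
inserted words. Hence
\begin{equation}\label{e3}
H(x',y')=H(x,y)+KH(U,V)+K\log q-H(\tau\mid x',y').
\end{equation}
To bound the last term, divide the indices of $x$ and of $y$ into consecutive intervals of length $q$. Let $\Xi$
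record which intervals contain a coordinate of a chosen match. Then $H(\Xi)\le2(n/q+1)\log2\le CK$. We kept only
alternate groups, so different chosen matches use different intervals.

Let $\xi^k,\zeta^k$ be the parts of $x,y$ in the two intervals used by $\tau^k$. Let $\mathcal F_k$ consist of $\Xi$
and all $\xi^j,\zeta^j$ with $j<k$. From $x',y',\Xi$ and $\tau^1,\ldots,\tau^{k-1}$ we can recover $\mathcal F_k$. We
can also recover the two words $\xi^k,\zeta^k$ as they are after the $k$-th insertion. Apply Lemma \ref{window}
conditionally on $\mathcal F_k$, and sum over $k$:
$$H(\tau\mid x',y')\le H(\Xi)+\sum_kI(\xi^k;\zeta^k\mid\mathcal F_k)+CK\sqrt r .$$
The $k$-th term of the sum is at most
$$H(\xi^k\mid\xi^{<k},\Xi)+H(\zeta^k\mid\zeta^{<k},\Xi)-H(\xi^k,\zeta^k\mid\mathcal F_k).$$
By the chain rule, the whole sum is at most $I(x;y\mid\Xi)\le I(x;y)+H(\Xi)$. Thus
\begin{equation}\label{e4}
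H(\tau\mid x',y')\le\epsilon n+CK\sqrt r .
\end{equation}

{\it The contradiction.} Insert (\ref{e1})--(\ref{e4}) into (\ref{Psi}), and use $\log q\ge rI_0/2-1$. We obtain
$$\Psi(x',y')\ge K\Bigl(r\bigl(\mathcal G_0-\vartheta I_0/2\bigr)-C\sqrt r\Bigr)-2\epsilon n .$$
Choose $r$ so large that the bracket is at least $1$. This fixes $q$. Since $K\ge cn/q$, we can then choose $\epsilon$
so small that $\Psi(x',y')>0$. This contradicts (\ref{Psi}).
\end{proof}

\end{document}
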